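\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CM}{\mathrm{Ell}^{\mathrm{cm}}}
\newcommand{\Ss}{\mathrm{Ell}^{\mathrm{ss}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Nr}{\mathrm{N}}
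\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for simultaneous reductions]{The threshold for simultaneous supersingular reductions of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many supersingular reductions of a CM elliptic curve of given
discriminant $D$ can be prescribed at once. Let $D$ be any large fundamental
discriminant, and take inert primes of size at most
$\exp((\log|D|)^{1-\varepsilon})$ whose product is at most
$|D|^{1/2-\varepsilon}$. We show that, for almost every choice of places above
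these primes, the simultaneous reduction map is surjective and all its fibres
have the expected size. The exponent $1/2$ is optimal, and the result extends to
arbitrary subsets of the Galois orbit. We also obtain a Poisson law for the
number of lifts at the critical scale. The main input is a quantitative mixing
theorem of all orders for the action of the class group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Simultaneous reduction at many primes}
Let $K$ be an imaginary quadratic field of discriminant $D$, with ring of
integers $\cO$, class number $h$ and Hilbert class field $H$. We write $\CM_D$
for the set of the $h$ isomorphism classes of elliptic curves with complex
multiplication by $\cO$.

Let $p$ be an odd prime which is inert in $K$. There are exactly $h$ places of
$H$ above $p$. All have residue field $\cO/p$, which we embed in
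$\overline{\F}_p$. Reduction at any of them maps $\CM_D$ to the set $\Ss_p$ of
supersingular curves over $\overline{\F}_p$. This set has $p/12+O(1)$ elements
and carries the probability measure
\[
\nu_p(z)=\frac{24}{(p-1)\,|\Aut(z)|}.
\]
For a finite set $\bp$ of odd primes we put
\[
P=\prod_{p\in\bp}p,\qquad \Ss_\bp=\prod_{p\in\bp}\Ss_p,\qquad
\nu=\bigotimes_{p\in\bp}\nu_p .
\]
If these primes are inert in $K$, let $\Omega_\bp$ be the set of all choices of
one place of $H$ above each of them. Every $\omega\in\Omega_\bp$ gives a map
\[
\red_\omega:\CM_D\longrightarrow\Ss_\bp .
\]

For one fixed prime, this map is surjective when $|D|$ is large
\cite{Michel,EOY}. Several primes were first treated by Cornut \cite{Cornut},
after Vatsal \cite{Vatsal}, for orders whose conductor is a growing power of a
fixed prime. Aka, Luethi, Michel and Wieser \cite{ALMW} proved surjectivity and
equidistribution for any fixed $\bp$ as $D\to-\infty$, provided that two fixed
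auxiliary primes split in $K$. Their proof rests on the joinings theorem of
\cite{EL} and gives no rate. For two factors, the splitting condition was
replaced by GRH in \cite{BB} and by a small zero-free region in \cite{BBR}, with
savings that are at best logarithmic.

In this paper we ask how large $\bp$ can be in terms of $D$. Since
$h=|D|^{1/2+o(1)}$ and $|\Ss_\bp|=P^{1-o(1)}$, surjectivity is impossible unless
\begin{equation}\label{eq:count}
P\le |D|^{1/2+o(1)}.
\end{equation}
Spectral methods stop well short of this bound. For a single prime they give
surjectivity when $p$ is below a small power of $|D|$ \cite{LMY}, and the
Lindel\"of hypothesis would give $p\le|D|^{1/4-\varepsilon}$. We show that, for
many small primes and generic places, \eqref{eq:count} is the true threshold.

\begin{theorem}[Simultaneous lifting in the optimal range]\label{thm:surj}
For every $\varepsilon>0$ there is $D_0$ with the following property. Let $D<0$
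be a fundamental discriminant with $|D|\ge D_0$, and let $\bp$ be a set of odd
primes such that
\begin{enumerate}
\item every $p\in\bp$ is inert in $K$ and satisfies
$p\le\exp((\log|D|)^{1-\varepsilon})$, and
\item $P\le|D|^{1/2-\varepsilon}$.
\end{enumerate}
Then $\red_\omega$ is surjective for all $\omega\in\Omega_\bp$ outside a
proportion at most $\exp(-(\log|D|)^{1-\varepsilon})$.
\end{theorem}

For instance, $\bp$ may consist of the odd inert primes taken in increasing
order, for as long as (2) holds. No splitting condition is imposed on $K$, and
there is no average over $D$ or over the primes.

Theorem~\ref{thm:surj} follows from an asymptotic formula for every fibre. This
formula holds on any set of CM curves which is slightly larger than the target.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, let $|D|\ge D_0(\varepsilon)$, and let $\bp$ satisfy
condition {\rm(1)} of Theorem~\ref{thm:surj}. Let $\cS\subset\CM_D$ be any subset
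with
\[
|\cS|\ge P\,|D|^{\varepsilon}.
\]
Put $\delta=\exp(-(\log|D|)^{1-\varepsilon})$. For all $\omega\in\Omega_\bp$
outside a proportion at most $\delta$, we have
\[
\left|\frac{|\{E\in\cS:\red_\omega(E)=z\}|}{|\cS|\,\nu(z)}-1\right|\le\delta
\qquad\text{for every }z\in\Ss_\bp .
\]
\end{theorem}

\begin{remark}
One may take for $\cS$ an orbit of any subgroup of the class group of order at
least $P|D|^\varepsilon$. Orbits of this kind are the subject of the sparse
equidistribution conjecture in \cite{MV}; the results of \cite{Michel}, which hold
at all places, require the index to be below a small power of $|D|$. One may also
take the curves lying in a given disc of the complex modular curve. By Duke's
theorem \cite{Duke}, this adds the archimedean factor considered in \cite{ALMW}.
\end{remark}

At the critical scale $|\Ss_\bp|\asymp h$, the fibres of a random map follow a
Poisson law. Such local statistics have been conjectured for the closely related
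integer points on spheres \cite{BRS}. We prove this law when one of the primes is
large. The case of two primes is included.

\begin{theorem}[Poisson law]\label{thm:poisson}
Fix $\varepsilon,\mu>0$. Let $D\to-\infty$ along any sequence of fundamental
discriminants, and for each $D$ let $p_1,\dots,p_s$ be distinct odd inert primes
(with $s$ allowed to vary) such that
\begin{enumerate}
\item $p_1\ge|D|^\varepsilon$ and
$p_2,\dots,p_s\le\exp((\log|D|)^{1-\varepsilon})$,
\item $p_2\cdots p_s\ge\exp((\log\log|D|)^3)$ and $\sum_i1/p_i\to0$, and
\item $h/|\Ss_\bp|\to\mu$, where $\bp=\{p_1,\dots,p_s\}$.
\end{enumerate}
Then for every $n\ge0$, and for all $\omega\in\Omega_\bp$ outside a proportion
$o(1)$,
\[
\frac{|\{z\in\Ss_\bp:|\red_\omega^{-1}(z)|=n\}|}{|\Ss_\bp|}
=e^{-\mu}\frac{\mu^n}{n!}+o(1).
\]
\end{theorem}

Finally we let the field vary. Every supersingular curve in characteristic $p$
has a CM lift with $|D|\ll p^{2/3}$ \cite{Elkies}. To speak of simultaneous lifts
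one fixes, as in \cite{ALMW}, embeddings
$\overline\Q\hookrightarrow\overline\Q_p$ for all $p$. The set of such systems is
a torsor under $\prod_p\Gal(\overline\Q/\Q)$, so it has a Haar probability
measure.

\begin{theorem}[The least simultaneous lift]\label{thm:least}
Almost every system of embeddings has the following property. Let
$\varepsilon>0$, and let $\bp$ be a set of odd primes
$p\le\exp((\log P)^{1-\varepsilon})$, with $P$ large in terms of $\varepsilon$
and the system. Then every $z\in\Ss_\bp$ is the reduction of an elliptic curve
with CM by a maximal order of discriminant $|D|\le P^{2/3+\varepsilon}$.
\end{theorem}

The exponent $2/3$ is optimal, since there are $O(X^{3/2})$ CM curves with
$|D|\le X$.

\begin{remark}
Unlike the theorems of \cite{ALMW,BB,BBR}, these results concern almost all
places and not all of them. We do not know whether exceptional places really
occur in Theorem~\ref{thm:surj}. Nor does our method allow primes as large as a
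power of $|D|$ in that theorem, because the rate in Theorem~\ref{thm:mixing} below
falls short of a power saving.
\end{remark}

\begin{remark}
We use the recent theorem that Dirichlet $L$-functions have no zeros in
$\Re s>7/8$ \cite{QRH}. It enters only through \S\ref{sec:primes}. Any fixed
zero-free half-plane would serve equally well, after a change of constants.
\end{remark}

\subsection{Reduction to a mixing statement}\label{sec:reduction}
The class group $A=\Pic(\cO)$ acts simply transitively on $\CM_D$. Fix a curve
$E_0\in\CM_D$ and one place $\fp$ above each inert prime $p$, and define
\[
x_p:A\to\Ss_p,\qquad x_p(a)=a\star E_0\bmod\fp .
\]
Every $\sigma\in\Gal(H/K)$ acts on $\CM_D$ as some $t\in A$, and
$\sigma\mapsto t$ is an isomorphism. The reduction of $a\star E_0$ at
$\sigma^{-1}\fp$ is then $x_p(at)$. Thus a uniformly random
$\omega\in\Omega_\bp$ amounts to independent uniform classes $t_p\in A$, and
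\begin{equation}\label{eq:shifts}
\red_\omega(a\star E_0)=\big(x_p(at_p)\big)_{p\in\bp}.
\end{equation}

To control all fibres at once, we need the probability that a given fibre is
abnormal to be much smaller than $1/P$. A variance estimate cannot achieve this
when $P$ is close to $h$, so we compute high moments. By \eqref{eq:shifts}, the
$k$-th moment of a fibre is a sum over $k$-tuples of classes of a product, over
$p\in\bp$, of $k$-point correlations of $x_p$. One tuple may weigh about $P^{k-1}$
times more than a typical one. It is therefore not enough to understand these
correlations on average over the tuples.

\subsection{Mixing of all orders}
The following theorem gives the pointwise information that we need. It involves
no random choice.

\begin{theorem}[Mixing of all orders]\label{thm:mixing}
Let $0<\varepsilon<1/2$ and $L=\log|D|$. For every large $|D|$ there is a set
$\cE=\cE^{-1}\subset A$, with $1\in\cE$ and $|\cE|\le|D|^\varepsilon$, which has
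the following property. Let $k\ge1$ and $|D|\ge D_0(k,\varepsilon)$. Let
$p\le\exp(L^{1-\varepsilon})$ be an odd inert prime, and let $t_1,\dots,t_k\in A$
satisfy $t_it_j^{-1}\notin\cE$ for $i\ne j$. Then for all
$z_1,\dots,z_k\in\Ss_p$,
\[
\left|\frac{|\{a\in A:x_p(at_i)=z_i\text{ for all }i\}|}
{h\,\nu_p(z_1)\cdots\nu_p(z_k)}-1\right|
\le\exp\Big(-\frac{L}{(\log L)^{4k}}\Big).
\]
\end{theorem}

For $k=2$ and fixed $p$, the mixing conjecture of Michel and Venkatesh \cite{MV}
predicts asymptotic independence unless $t_1t_2^{-1}$ contains an ideal of bounded
norm. After conditional results of Khayutin \cite{Khayutin} and of Blomer,
Brumley and Khayutin \cite{BBK}, that conjecture was recently proved in
qualitative form by Kim \cite{Kim}. Theorem~\ref{thm:mixing} does not identify
the exceptional classes. In return it holds to all orders, it is uniform in $p$,
and its rate is close to a power of $|D|$. We use all three features.

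The proof has two steps. For $k=2$ we average over the divisors of a product of
many small split primes, and combine Bessel's inequality with a form of Linnik's
basic lemma. Averages of this kind also appear in \cite{Kim}, and the count of
pairs of CM points follows Gross and Zagier \cite{GZ,Gross}; see also \cite{EMV}.

The second step passes from $k-1$ to $k$ points, for $k\ge3$. Suppose that the
joint law of $k$ points concentrates on a sparse set. This set can be chosen so
that translation by a split prime $\ell$ keeps a fixed proportion of its mass
inside it. Since $k-1$ of the points are already independent, the translation uses
about $\ell^{k-1}$ of the $\ell^k$ edges at each vertex in the product of $k$
isogeny graphs. But the Ramanujan bound shows that only about $\ell^{k/2}$ edges
per vertex can stay in the set. As $k-1>k/2$, this is a contradiction. The
argument is in the spirit of the high entropy method \cite{EK}, and the choice of
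$\ell$ by subadditivity of entropy recalls \cite{Tao}. Neither measure
classification nor subconvexity is used.

\begin{remark}
Theorem~\ref{thm:main} is an arithmetic counterpart of the covering and load
balancing theorems for random linear maps over finite fields \cite{ADMPT,DD}. The
methods are different.
\end{remark}

\subsection{Structure of the paper}
Sections~\ref{sec:notation} and~\ref{sec:level} collect standard facts on primes
and on supersingular curves with level structure. In Section~\ref{sec:joint} we
derive Theorems~\ref{thm:surj} and~\ref{thm:main} from Theorem~\ref{thm:mixing}.
That theorem is proved for two points in Section~\ref{sec:two} and in general in
Section~\ref{sec:higher}. Section~\ref{sec:refinements} contains the proofs of
Theorems~\ref{thm:poisson} and~\ref{thm:least}.

\section{Notations and background}\label{sec:notation}

Throughout, $L=\log|D|$. We may and do assume that $0<\varepsilon<1/2$. We take
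$|D|$ large in terms of the fixed parameters $\varepsilon$, $\theta$ and $k$.
Implied constants, the terms $o(1)$ and the constants $c,C>0$ may depend on these
parameters, but not on any prime. We write $\EE_a$ and $\PP_a$ for expectation and
probability over a uniform $a\in A$. Functions are real valued.

A curve in $\Ss_p$ has at most $24$ automorphisms, so $\nu_p(z)\ge1/p$ and
$|\Ss_\bp|\le P$. Since $|\bp|!\le P$, we have $C^{|\bp|}=|D|^{o(1)}$ for every
fixed $C$, as long as $P\le|D|^2$.

\subsection{Small split primes}\label{sec:primes}
By \cite[Thm.~1.1]{QRH}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. The
explicit formula then gives, for every non-principal character $\chi$ modulo $q$
and $x\ge2$,
\begin{equation}\label{eq:pnt}
\sum_{n\le x}\Lambda(n)\chi(n)\ll x^{7/8}\log^2(qx).
\end{equation}
As there is no exceptional zero, the class number formula gives
\begin{equation}\label{eq:classnumber}
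|D|^{1/2}L^{-1}\ll h\ll|D|^{1/2}L .
\end{equation}
Applying \eqref{eq:pnt} with $x=L^{20}$, we see that asymptotically half of the
primes up to $L^{20}$ split in $K$. We fix a set
\[
\cL\subset[L,L^{20}]\quad\text{of }\lceil L\rceil\text{ split primes},
\]
and a prime ideal $\fl$ above each $\ell\in\cL$. For $U\subset\cL$ we put
$M_U=\prod_{\ell\in U}\ell$ and $\fm_U=\prod_{\ell\in U}\fl$. Inside a product
with an element of $A$, an ideal stands for its class.

\subsection{The divisor function}
Let $\tau$ be the divisor function. By the inequality of van der Corput and
Landreau \cite{Landreau}, for every $\theta>0$ there is $C$ such that
\begin{equation}\label{eq:landreau}
\tau(n)^2\le C\sum_{d\mid n,\ d\le n^\theta}\tau(d)^C\qquad(n\ge1).
\end{equation}
We also use the standard bounds $\tau(n)=n^{o(1)}$ and
$\sum_{d\le x}\tau(d)^C\ll x(\log x)^{2^C}$.

\section{Supersingular curves with level structure}\label{sec:level}

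In this section $p$ is an arbitrary odd inert prime.

\subsection{Ideal classes}
The endomorphism ring $R$ of $E_0\bmod\fp$ is a maximal order in the quaternion
algebra $B$ ramified at $p$ and $\infty$. Reduction embeds $K$ in $B$, with
$K\cap R=\cO$. The set $\Ss_p$ is identified with the set of left $R$-ideals
modulo right multiplication by $B^\times$, in such a way that
\[
x_p([\fa])=[R\fa].
\]
The measure $\nu_p$ is the image of the invariant probability measure on
$B^\times\backslash\widehat B^\times$, where $\widehat B=B\otimes\widehat\Z$. For
all this we refer to \cite[\S5]{ALMW} and \cite{Gross}.

For $U\subset\cL$, let $Y(U)$ be the set of pairs $I\supset J$ of left $R$-ideals
with $\nrd J=M_U\nrd I$, modulo right multiplication by $B^\times$. This is the
class set of an Eichler order of level $M_U$, and $Y(\emptyset)=\Ss_p$. We give it
the probability measure $m$ coming from $B^\times\backslash\widehat B^\times$.
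Equivalently, $[I]$ has law $\nu_p$ and $J$ is uniform among the
$\prod_{\ell\in U}(\ell+1)$ possibilities. Put
\[
n_U=p\prod_{\ell\in U}(\ell+1).
\]
The mass of a point is inversely proportional to the order of its automorphism
group, which lies between $2$ and $24$. Hence, for $y,y'\in Y(U)$,
\begin{equation}\label{eq:mass}
m(y)\ge n_U^{-1},\qquad m(y')\le12\,m(y),\qquad |Y(U)|\le n_U.
\end{equation}
By the choice of $\cL$,
\begin{equation}\label{eq:nU}
n_U\ll pM_U,\qquad \log n_U\le\log p+21|U|\log L .
\end{equation}
The map $x_p$ lifts to
\[
y_U:A\to Y(U),\qquad y_U([\fa])=[R\fa\supset R\fa\fm_U].
\]

\subsection{Changing the level}\label{sec:change}
Let $U,W\subset\cL$ be disjoint. Given a pair $I\supset J$ of level $U\cup W$ and
a subset $V\subset U\cup W$, there is a unique ideal $I_V$ between $I$ and $J$ with
$\nrd I_V=M_V\nrd I$. We use three constructions.

\subsubsection{Degeneracy maps}
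For $V\subset W$, let $\pi_V:Y(U\cup W)\to Y(U)$ send $[I\supset J]$ to
$[I_V\supset I_{V\cup U}]$. It is induced by a right translation of
$\widehat B^\times$, so it preserves $m$. We have
\begin{equation}\label{eq:equivariance}
\pi_V(y_{U\cup W}(a))=y_U(a\fm_V).
\end{equation}

\subsubsection{Involutions}\label{sec:AL}
For $\ell\in W$, the Atkin--Lehner involution $w_\ell$ of $Y(U\cup W)$ replaces the
local pair $I_\ell\supset J_\ell$ by $J_\ell\supset\ell I_\ell$. It preserves $m$.
It sends $y_{U\cup W}(a)$ to $y'_{U\cup W}(a\fl)$, where $y'$ is defined like $y$,
with $\bar\fl$ in place of $\fl$.

\subsubsection{Coordinates}\label{sec:coordinates}
For each class in $Y(U)$ choose a representative $I\supset J$, and for each
$\ell\in W$ label the subideals of $I$ of reduced norm $\ell\nrd I$ by
$\mathbf P^1(\F_\ell)$. Intersecting $J$ with one such subideal for each $\ell$
gives a map
\[
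Y(U)\times\prod_{\ell\in W}\mathbf P^1(\F_\ell)\longrightarrow Y(U\cup W),
\]
which sends the product of $m$ and the uniform measures to $m$. If a density on
$Y(U\cup W)$ is pulled back by this map and averaged over the coordinates outside
$W'\subset W$, the result is the pull-back of the density of the image measure on
$Y(U\cup W')$.

\subsection{Hecke operators}
For $\ell\in\cL\setminus U$, let $T_\ell$ be the Hecke operator on $L^2(Y(U),m)$,
normalized so that $T_\ell1=1$. These operators are self-adjoint and commute. By
the Eichler--Jacquet--Langlands correspondence and the Ramanujan bound in weight
two (see \cite{Pizer}), on the space $L^2_0(Y(U))$ of functions of mean zero we
have
\begin{equation}\label{eq:ramanujan}
\|T_\ell\|\le\frac{2\sqrt\ell}{\ell+1}\le\frac2{\sqrt\ell}.
\end{equation}
On $k$-fold products we use the measure $m^k$ and apply $\pi_V$ in every
coordinate. For functions $F,G$ on $Y(U)^k$ and $V,V'\subset W$, the definition of
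the Hecke operators gives
\begin{equation}\label{eq:hecke}
\langle F\circ\pi_V,G\circ\pi_{V'}\rangle
=\Big\langle F,\prod_{\ell\in V\triangle V'}T_\ell^{\otimes k}\,G\Big\rangle .
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $F$ be a function on $Y(U)^k$ of mean zero with $\|F\|_2\le1$. For every
function $\sigma$ on $Y(U\cup W)^k$,
\[
2^{-|W|}\sum_{V\subset W}\langle\sigma,F\circ\pi_V\rangle^2
\le(2/3)^{|W|}\|\sigma\|_2^2 .
\]
In particular, $\Phi=2^{-|W|}\sum_{V\subset W}F\circ\pi_V$ satisfies
$\|\Phi\|_2^2\le(2/3)^{|W|}$.
\end{lemma}

\begin{proof}
On functions of mean zero, $T_\ell^{\otimes k}$ has norm at most
$2/\sqrt L\le1/3$. By \eqref{eq:hecke}, the Gram matrix of the functions
$F\circ\pi_V$ has absolute row sums at most $(4/3)^{|W|}$. This bounds its norm and
gives the first claim. For the second, take $\sigma=\Phi$ and apply the
Cauchy--Schwarz inequality.
\end{proof}

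\section{Joint equidistribution in the optimal range}\label{sec:joint}

In this section we prove Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:mixing}. Theorem~\ref{thm:surj} follows by
\eqref{eq:classnumber}, on taking $\cS=\CM_D$ and replacing $\varepsilon$ by
$\varepsilon/2$.

\subsection{Expansion of a fibre}
We view $\cS$ as a subset of $A$; note that $P\le|\cS|\le|D|$. Fix an even integer
$k\ge12/\varepsilon$. Let $\cE$ be given by Theorem~\ref{thm:mixing} with
$\varepsilon/10$ in place of $\varepsilon$. We call $a,a'\in A$ \emph{separated} if
$a'a^{-1}\notin\cE$. For at most $k$ pairwise separated points, the relative error
in Theorem~\ref{thm:mixing} is at most
\[
\eta=\exp(-L^{1-\varepsilon/2}).
\]

For $z\in\Ss_\bp$ and $J\subset\bp$ put $P_J=\prod_{p\in J}p$ and
\[
b_p(a)=\frac{1_{x_p(a)=z_p}}{\nu_p(z_p)}-1,\qquad
Z_J(z)=\frac1{|\cS|}\sum_{a\in\cS}\prod_{p\in J}b_p(at_p).
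\]
By \eqref{eq:shifts}, the quantity to be bounded in Theorem~\ref{thm:main} is
$|\sum_{J\ne\emptyset}Z_J(z)|$.

The function $1_{z_p}/\nu_p(z_p)-1$ on $(\Ss_p,\nu_p)$ has mean zero, supremum norm
at most $p$ and $L^1$-norm at most $2$. Let $j\le k$, and let $a_1,\dots,a_j\in A$
take $d$ distinct values, which are pairwise separated. Theorem~\ref{thm:mixing}
gives
\begin{equation}\label{eq:corr1}
\Big|\EE_t\prod_{i\le j}b_p(a_it)\Big|\le2^{k+1}p^{\,j-d}.
\end{equation}
If some value is taken only once, the main term vanishes, and so
\begin{equation}\label{eq:corr2}
\Big|\EE_t\prod_{i\le j}b_p(a_it)\Big|\le(2p)^k\eta\le\eta^{1/2}.
\end{equation}

\subsection{Small sets of primes}
Suppose that $1<P_J\le|D|^{\varepsilon/10}$. We expand the square and use the
independence of the $t_p$. Applying \eqref{eq:corr2} to the separated pairs and
the trivial bound to the others, we get
\[
\EE\,Z_J(z)^2\le\eta^{|J|/2}+P_J^2\,|\cE|/|\cS|.
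\]
Now $Z_J(z)$ depends only on $(z_p)_{p\in J}$, which takes at most $P_J$ values.
Hence
\[
\EE\max_z|Z_J(z)|\le\prod_{p\in J}\big(p^{1/2}\eta^{1/4}\big)+|D|^{-3\varepsilon/10}.
\]
The sum of the right-hand side over all these $J$ is at most $\eta^{1/5}$. By
Markov's inequality, outside an event of probability $\eta^{1/10}$ these sets
contribute at most $\eta^{1/10}$, for all $z$ at once.

\subsection{Large sets of primes}
Suppose that $P_J>|D|^{\varepsilon/10}$. Then $|J|\ge\varepsilon L^\varepsilon/10$,
and therefore
\[
\eta^{|J|/2}\le\exp(-\varepsilon L^{1+\varepsilon/2}/20)\le|D|^{-k}.
\]
By greedy colouring, $\cS$ is a disjoint union of at most $|\cE|$ sets $\cS'$,
each consisting of pairwise separated points. We expand the $k$-th moment of the
sum over one such set. By \eqref{eq:corr2}, the tuples in which some value is taken
only once contribute at most $|\cS|^k\eta^{|J|/2}\le1$. Every other tuple takes
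$d\le k/2$ values, and there are $O(|\cS|^d)$ of them for each $d$. By
\eqref{eq:corr1}, and since $P\le|\cS|$,
\begin{align*}
\EE\Big(\sum_{a\in\cS'}\prod_{p\in J}b_p(at_p)\Big)^k
&\ll1+2^{(k+1)|\bp|}\sum_{d\le k/2}|\cS|^dP^{k-d}\\
&\le|D|^{o(1)}(|\cS|P)^{k/2}.
\end{align*}
Let $Z(z)$ be the sum of $Z_J(z)$ over the large sets $J$. Minkowski's inequality
gives
\[
\big(\EE\,Z(z)^k\big)^{1/k}
\le2^{|\bp|}\,|\cE|\,|D|^{o(1)}(P/|\cS|)^{1/2}\le|D|^{-\varepsilon/3}.
\]
So $|Z(z)|>|D|^{-\varepsilon/6}$ with probability at most
$|D|^{-k\varepsilon/6}\le|D|^{-2}$. There are at most $|D|$ tuples $z$.

Altogether, outside an event of probability $\eta^{1/10}+|D|^{-1}\le\delta$, the
relative error is at most $\eta^{1/10}+|D|^{-\varepsilon/6}\le\delta$ for every
$z$. This proves Theorem~\ref{thm:main}. \qed

\section{Mixing for two points}\label{sec:two}

\subsection{Coincidences}
Let $p$ be any odd inert prime. For $U\subset\cL$ and $t\in A$ we put
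\[
c_U(t)=\PP_a\big(y_U(a)=y_U(at)\big).
\]
We need upper bounds which lose only a power of $L$. In particular, we cannot
afford a factor $|A[2]|$.

\begin{lemma}\label{lem:GZ}
Let $\fs$ be an ideal in a class $t\ne1$, let $Q(\xi)=\Nr\xi/\Nr\fs$ for
$\xi\in\fs$, and let $M=M_U$. Then
\[
h\,c_U(t)\le\sum_\xi\tau(n/M)^2,
\]
where the sum is over those $\xi\in\fs$ for which $n=|D|-Q(\xi)$ is a positive
multiple of $pM$.
\end{lemma}

\begin{proof}
Write $B=K\oplus Kj$, with $jx=\bar xj$ for $x\in K$, and $R\cap Kj=\fc j$. The
number $\kappa=\nrd(j)\Nr\fc$ is a positive integer, since it is the greatest
common divisor of the reduced norms of the elements of $\fc j$. As $p$ is inert in
$K$ and ramified in $B$, the valuation of $\nrd(j)$ at $p$ is odd and that of
$\Nr\fc$ is even. Hence $p\mid\kappa$.

For $\gamma=\alpha+\beta j$ and $x\in K$ we have
\begin{equation}\label{eq:projections}
x\gamma-\gamma\bar x=(x-\bar x)\alpha,\qquad
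x\gamma-\gamma x=(x-\bar x)\beta j .
\end{equation}
So an $\cO$-bimodule which contains $\gamma$ also contains $\sqrt D\alpha$ and
$\sqrt D\beta j$. We apply this to $\cM_\fa=\fa^{-1}R\fa\fs$, for which
\[
\cM_\fa\cap K=\fs,\qquad \cM_\fa\cap Kj=\fc\,\bar\fs\,\bar\fa\,\fa^{-1}j .
\]

Put $\fm=\fm_U$. If $y_U([\fa])=y_U([\fa\fs])$, there is
$\gamma=\alpha+\beta j\in B^\times$ with $R\fa\gamma=R\fa\fs$ and
$R\fa\fm\gamma=R\fa\fm\fs$. Thus
\begin{equation}\label{eq:gamma}
\nrd\gamma=\Nr\fs,\qquad\gamma\in\cM_\fa\cap\cM_{\fa\fm}.
\end{equation}
Here $\beta\ne0$, because $\fs$ is not principal. Since $\fm$ and $\bar\fm$ are
coprime, we obtain
\[
\xi:=\sqrt D\alpha\in\fs,\qquad
(\sqrt D\beta)=\fc\,\bar\fs\,\bar\fa\,\fa^{-1}\,\bar\fm\,\fb
\]
for a non-zero integral ideal $\fb$. Taking norms gives
$n=|D|-Q(\xi)=\kappa M\,\Nr\fb$.

It remains to count the classes $[\fa]$ which lead to a given $\xi$. The element
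$\xi$ determines $\alpha$ and $\Nr\beta$. By Hilbert's Theorem~90, it determines
$\gamma$ up to conjugation by $K^\times$. Since $\cM_{x\fa}=x^{-1}\cM_\fa x$, we may
fix $\gamma$ and count the ideals $\fa$, modulo $\Q^\times$, which satisfy
\eqref{eq:gamma}. There are at most $\tau(n/M)$ possibilities for $\fb$. Each
determines $\bar\fa\fa^{-1}$, and hence determines $\fa$ modulo $\Q^\times$ except
for the parities of its valuations at the ramified primes.

Suppose that both parities occur at a prime $q\mid D$. Let $\varpi$ be a
uniformizer of $K_q$, and let $\cM$ be the completion of $\cM_\fa$ at $q$. Then
$\gamma$ and $\varpi\gamma\varpi^{-1}$ both lie in $\cM$. By
\eqref{eq:projections},
\[
(\varpi-\bar\varpi)\alpha
=\big(\varpi\gamma\varpi^{-1}-\gamma\bar\varpi\varpi^{-1}\big)\varpi
\in\cM\varpi\cap K_q=\varpi\fs_q .
\]
As $\varpi-\bar\varpi$ generates the different $\sqrt D\cO_q$, we get
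$q\mid Q(\xi)$, and so $q\mid n/M$. The parities can therefore be chosen in at most
$\tau(n/M)$ ways.
\end{proof}

Let $\Nr(t)$ denote the least norm of an integral ideal in the class $t$.

\begin{lemma}\label{lem:linnik}
Let $\theta>0$ and $U\subset\cL$.
\begin{enumerate}[\rm(i)]
\item If $\Nr(t)\ge|D|^\theta$ and $M_U\le|D|^{\theta/4}$, then
$c_U(t)\ll L^C/M_U$.
\item If $t\ne1$, then $c_\emptyset(t)\le|D|^{o(1)}(p^{-1}+|D|^{-1/4})$.
\item If $pM_U\le h$, then $\EE_t\,c_U(t)\ll L^C/(pM_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=M_U$. In a reduced basis of $\fs$ we have $Q=a_0x^2+b_0xy+c_0y^2$, with
$\Nr(t)=a_0\le c_0$ and $a_0c_0\le|D|/3$. The inequality $Q<|D|$ implies
\begin{equation}\label{eq:box}
|x|<2\sqrt{c_0},\qquad|y|<2\sqrt{a_0}.
\end{equation}

(i) Let $g(d)$ be the proportion of $\xi\in\fs/d\fs$ with $Q(\xi)\equiv|D|\bmod d$.
This is a multiplicative function. At each prime $q$, the form $Q$ is a unit
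multiple of the norm form of $\cO_q$. If $q\nmid D$, the norm is surjective on
units, so $g(q^e)=(1-(\frac Dq)q^{-1})q^{-e}$. If $q\mid D$ and $e\le v_q(D)$, then
$g(q^e)=q^{-e}$. If $q\mid D$ and $e>v_q(D)$, a solution is $\sqrt D$ times a unit
whose norm is prescribed modulo $q^{e-v_q(D)}$. The norms of units have index two
in $\Z_q^\times$, so $g(q^e)\le2q^{-e}$. As the primes dividing $M$ split, it
follows that
\[
g(Md)\le\tau(d)/(Md).
\]
For $d\le|D|^{\theta/4}$, both sides of the box \eqref{eq:box} are longer than
$Md$. By Lemma~\ref{lem:GZ} and \eqref{eq:landreau},
\[
h\,c_U(t)\ll|D|^{1/2}\sum_{d\le|D|^{\theta/4}}\tau(d)^Cg(Md)
\ll|D|^{1/2}L^{C'}/M .
\]
We conclude by \eqref{eq:classnumber}.

(ii) The form $Q$ is anisotropic modulo $p$, so $p\nmid a_0$. For each $y$, the
congruence $Q\equiv|D|\bmod p$ leaves at most two classes for $x$. It thus has
$O(|D|^{1/2}/p+|D|^{1/4})$ solutions in \eqref{eq:box}, and each has weight
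$|D|^{o(1)}$ in Lemma~\ref{lem:GZ}.

(iii) Put $M'=pM$. This number is prime to $D$ and at most $|D|^{2/3}$. A positive
integer $v$ has at most $2\tau(v)$ representations by all the classes together.
Hence
\[
h\sum_{t\ne1}c_U(t)\ll\sum_{1\le v<|D|/M'}\tau(|D|-M'v)\,\tau(v)^2 .
\]
By \eqref{eq:landreau} with exponent $1/3$, the sum of $\tau(|D|-M'v)^2$ over this
range is $O(|D|L^C/M')$. So is the sum of $\tau(v)^4$. We conclude by the
Cauchy--Schwarz inequality and \eqref{eq:classnumber}, since the class $t=1$
contributes $1/h\le1/M'$.
\end{proof}

\subsection{Averages over arbitrary sets of shifts}

\begin{lemma}\label{lem:variance}
Let $U,W\subset\cL$ be disjoint, and let $f$ be a function on $Y(U)$ of mean zero
with $\|f\|_2\le1$. Let $T\subset A$ be non-empty and let $\epsilon_t=\pm1$ for
$t\in T$. Then
\[
\EE_a\Big(\frac1{|T|}\sum_{t\in T}\epsilon_tf(y_U(at))\Big)^2
\le(2/3)^{|W|}\,\frac{n_{U\cup W}}{|T|^2}\sum_{t,t'\in T}c_{U\cup W}(t't^{-1}).
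\]
\end{lemma}

\begin{proof}
Let $G(a)$ be the average inside the square. Let $\sigma_a$ be the density, with
respect to $m$, of the signed measure
$|T|^{-1}\sum_t\epsilon_t\delta_{y_{U\cup W}(at)}$. By \eqref{eq:equivariance},
$G(a\fm_V)=\langle\sigma_a,f\circ\pi_V\rangle$ for $V\subset W$. Translation
invariance and Lemma~\ref{lem:bessel} give
\[
\EE_aG(a)^2=\EE_a\,2^{-|W|}\sum_{V\subset W}G(a\fm_V)^2
\le(2/3)^{|W|}\,\EE_a\|\sigma_a\|_2^2 .
\]
Now expand $\|\sigma_a\|_2^2$ and use \eqref{eq:mass}.
\end{proof}

\subsection{The exceptional set}
For $\bt=(t_1,\dots,t_k)\in A^k$ we write $y_U(a\bt)=(y_U(at_i))_{i\le k}$. We denote
by $\rho_U^{\bt}$ the density of the law of $y_U(a\bt)$ with respect to $m^k$. For
$U'\subset U$, the density $\rho^\bt_{U'}$ is a conditional expectation of
$\rho^\bt_U$. So a pointwise bound on the latter passes to the former, and likewise
to subtuples. The quantity bounded in Theorem~\ref{thm:mixing} is
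$|\rho^\bt_\emptyset-1|$.

We fix sets $\cL\supset U_2\supset U_3\supset\cdots$ with
\[
|U_k|=\lfloor L/(\log L)^{4k}\rfloor .
\]

\begin{proposition}\label{prop:two}
There is a set $\cE=\cE^{-1}\subset A$, with $1\in\cE$ and
$|\cE|\le|D|^\varepsilon$, such that
\[
\|\rho_{U_2}^{(t_1,t_2)}-1\|_\infty\le\exp(-cL/\log L)
\]
for all odd inert $p\le\exp(L^{1-\varepsilon})$ and all $t_1,t_2$ with
$t_2t_1^{-1}\notin\cE$.
\end{proposition}

\begin{proof}
Put $U=U_2$ and $\theta=\varepsilon/3$. Choose $W\subset\cL\setminus U$ with
$|W|=\lfloor\varepsilon L/(300\log L)\rfloor$, so that
$M_{U\cup W}\le|D|^{\theta/4}$. There are $O(|D|^\theta L)$ classes with
$\Nr(t)<|D|^\theta$. If $|T|\ge|D|^{2\theta}$, then Lemma~\ref{lem:linnik}(i) and
\eqref{eq:nU} show that the right-hand side in Lemma~\ref{lem:variance} is
\[
\ll(2/3)^{|W|}\,p\Big(L^C+\frac{|D|^{5\theta/4}L}{|T|}\Big).
\]
This is at most $\eta^2$, where $\eta=\exp(-2cL/\log L)$ and $c>0$ is small enough.

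Let $y,y'\in Y(U)$ and $f=1_{y'}-m(y')$. Taking $T=A$ and $\epsilon_t=1$ gives
\[
|\PP_a(y_U(a)=y')-m(y')|\le\eta .
\]
Next let $T$ be the set of $t$ such that
\[
\big|\EE_a\,1_{y}(y_U(a))\,f(y_U(at))\big|>\eta,
\]
and let $\epsilon_t$ be the sign of this expectation. If $|T|\ge|D|^{2\theta}$,
then averaging over $t\in T$ and applying the Cauchy--Schwarz inequality
contradicts the bound above. Hence $|T|<|D|^{2\theta}$.

Let $\cE$ consist of $1$ and of these sets $T$ and their inverses, for all $p$, $y$
and $y'$. By \eqref{eq:nU} we have $\log n_U=o(L/\log L)$. So
$|\cE|\le|D|^{2\theta+o(1)}\le|D|^\varepsilon$. For $t\notin\cE$ we obtain
\[
\big|\PP_a\big(y_U(a)=y,\ y_U(at)=y'\big)-m(y)m(y')\big|\le2\eta .
\]
It remains to divide by $m(y)m(y')\ge n_U^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:higher}

In \S\ref{sec:tail} and \S\ref{sec:uniform} we fix $k\ge3$, a tuple $\bt\in A^k$,
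a set $U\subset\cL$ and an odd inert prime $p$ such that
\[
r:=|U|\ge\sqrt L,\qquad\log p\le r/(\log L)^4 .
\]
We assume that
\begin{equation}\label{eq:hyp}
\rho_U^{\bt'}\le2\quad\text{for every subtuple $\bt'$ of $\bt$ of length $k-1$.}
\end{equation}

\subsection{Non-concentration on sparse sets}\label{sec:tail}

\begin{proposition}\label{prop:tail}
Put $X=L^{21k}$, and let $S\subset U$ with $|S|\le r/\log L$. For every integer
$j\ge0$,
\[
\PP_a\big(\rho_S^\bt(y_S(a\bt))>X^{j+1}\big)\le2^{-j}.
\]
\end{proposition}

\begin{proof}
Write $\rho=\rho_S^\bt$, $\lambda=\rho\,m^k$ and $W=U\setminus S$. For $j\ge1$ put
\[
\cR=\{\rho>X^j\},\qquad\cR'=\{\rho>X^{j+1}\}.
\]
It suffices to prove that $\lambda(\cR')\le\lambda(\cR)/2$. Suppose that this
fails; in particular $\lambda(\cR)>0$.

For $\ell\in W$, write $\rho_\ell=\rho^\bt_{S\cup\{\ell\}}$. We regard
$e=y_{S\cup\{\ell\}}(a\bt)$ as a random edge, with ends
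\[
e^-=\pi_\emptyset(e)=y_S(a\bt),\qquad e^+=\pi_{\{\ell\}}(e)=y_S(a\fl\bt).
\]
Both ends have law $\lambda$.

\smallskip
\emph{Step 1: many edges stay in $\cR$.}
A point $y\in\cR'$ has at most $(\ell+1)^k$ neighbours. By \eqref{eq:mass}, each
neighbour outside $\cR$ has $\lambda$-mass at most $12^k\lambda(y)/X$. Therefore
\[
\PP(e^-=y,\ e^+\notin\cR)\le(12(\ell+1))^kX^{-1}\lambda(y)\le\lambda(y)/3 .
\]
Summing over $y\in\cR'$, we find that for every $\ell\in W$
\begin{equation}\label{eq:stay}
\PP(e^-\in\cR,\ e^+\in\cR)\ge\tfrac23\lambda(\cR')\ge\tfrac13\lambda(\cR).
\end{equation}

\smallskip
\emph{Step 2: for most $\ell$, the edges at a point are spread out.}
Put $\Delta_\ell=(\ell+1)L^{1/4}$. We claim that, for either sign,
\begin{equation}\label{eq:spread}
\frac1{|W|}\sum_{\ell\in W}
\PP\big(e^\pm\in\cR,\ \rho_\ell(e)>\Delta_\ell\,\rho(e^\pm)\big)
\ll\frac{\lambda(\cR)}{\log L}.
\end{equation}
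Pull back $\rho^\bt_U$ by the map of \S\ref{sec:coordinates}. This gives the joint
law of a point $y=(y_i)\in Y(S)^k$ and of labels
$v_{i,\ell}\in\mathbf P^1(\F_\ell)$, for $i\le k$ and $\ell\in W$. Fix $y\in\cR$.
Let $g$ be the conditional density of $(v_{i,\ell})_{i<k,\,\ell\in W}$ given $y$,
with respect to the uniform measure. By \eqref{eq:hyp}, we have
$\lambda(y)g\le2m(y_1)\cdots m(y_{k-1})$, and so
\[
g\le\frac2{\rho(y)m(y_k)}\le2n_S .
\]
Let $g_\ell$ be the conditional density of $(v_{i,\ell})_{i<k}$. The uniform
measure is a product over $\ell$, so subadditivity of entropy and \eqref{eq:nU}
give
\[
\sum_{\ell\in W}\int g_\ell\log g_\ell\le\int g\log g\le\log(2n_S)\ll r\ll|W|.
\]
Since $x\log x\ge-1$ for $x\ge0$, it follows that
\[
\frac1{|W|}\sum_{\ell\in W}\int_{\{g_\ell>L^{1/4}\}}g_\ell\ll\frac1{\log L}.
\]
The conditional density of all $k$ labels at $\ell$ is $\rho_\ell(e)/\rho(y)$. Its
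average over the $\ell+1$ values of $v_{k,\ell}$ is $g_\ell$, so it is at most
$(\ell+1)g_\ell$. Summing over $y\in\cR$ with the weights $\lambda(y)$ proves
\eqref{eq:spread} for $e^-$.

Now replace $\fl$ by $\bar\fl$ for every $\ell\in W$. This does not change $\rho$.
By \S\ref{sec:AL} and translation invariance, it transforms the laws at level $U$
by a bijection which preserves $m$ in each coordinate, so \eqref{eq:hyp} still
holds. The new edge attached to $a\fl$ is $w_\ell(e)$. It starts at $e^+$, and the
new density at this edge is $\rho_\ell(e)$. So the case already proved gives
\eqref{eq:spread} for $e^+$.

\smallskip
\emph{Step 3: the Ramanujan bound.}
By \eqref{eq:stay} and \eqref{eq:spread}, there is $\ell\in W$ such that the event
\[
e^-\in\cR,\qquad e^+\in\cR,\qquad
\rho_\ell(e)\le\Delta_\ell\sqrt{\rho(e^-)\rho(e^+)}
\]
has probability at least $\lambda(\cR)/4$. This probability is the integral of
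$\rho_\ell$ over the event. Put $u=\sqrt\rho\,1_\cR$, so that
$\|u\|_2^2=\lambda(\cR)$. By \eqref{eq:hecke} we obtain
\begin{equation}\label{eq:lower}
\tfrac14\|u\|_2^2\le\Delta_\ell\,\langle u,T_\ell^{\otimes k}u\rangle .
\end{equation}

Write $u=u_0+u_1$, where $u_0$ is the orthogonal projection of $u$ to
$L_0^2(Y(S))^{\otimes k}$. Let $\Pi_i$ denote integration over the $i$-th variable.
These are commuting orthogonal projections, so
$\|u_1\|_2^2\le\sum_i\|\Pi_iu\|_2^2$. By \eqref{eq:hyp} we have $\Pi_i\rho\le2$, and
hence $\Pi_i1_\cR\le2/X$. The Cauchy--Schwarz inequality now gives
$(\Pi_iu)^2\le(2/X)\,\Pi_i(u^2)$. Therefore
\[
\|u_1\|_2^2\le(2k/X)\,\|u\|_2^2 .
\]
The operator $T_\ell^{\otimes k}$ has norm one and respects this decomposition. By
\eqref{eq:ramanujan}, its norm on $L_0^2(Y(S))^{\otimes k}$ is at most
$2^k\ell^{-k/2}$. So \eqref{eq:lower} implies
\[
\tfrac14\le(\ell+1)L^{1/4}\big(2^k\ell^{-k/2}+2k/X\big)\ll L^{-1/4},
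\]
where we used $k\ge3$ and $L\le\ell\le L^{20}$. This is a contradiction.
\end{proof}

\subsection{From non-concentration to equidistribution}\label{sec:uniform}

\begin{proposition}\label{prop:step}
If $U'\subset U$ and $|U'|\le2r/(\log L)^4$, then
\[
\|\rho_{U'}^\bt-1\|_\infty\le\exp(-r/(\log L)^3).
\]
\end{proposition}

\begin{proof}
Choose $W\subset U\setminus U'$ with $|W|=w=\lfloor r/(2\log L)\rfloor$, and put
$S=U'\cup W$. Let $y\in Y(U')^k$ and $F=1_y-m^k(y)$, and define $\Phi$ on $Y(S)^k$ as
in Lemma~\ref{lem:bessel}. Then $|\Phi|\le1$ and $\|\Phi\|_2\le e^{-w/5}$. By
\eqref{eq:equivariance} and translation invariance,
\[
m^k(y)\big(\rho_{U'}^\bt(y)-1\big)=\EE_aF(y_{U'}(a\bt))
=\int\Phi\,\rho_S^\bt\,dm^k .
\]
We split the integral according to whether $\rho^\bt_S\le X^{j+1}$. By
Proposition~\ref{prop:tail}, its absolute value is at most
$X^{j+1}e^{-w/5}+2^{-j}$. For $j+1=\lfloor w/(10\log X)\rfloor$, this is at most
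$\exp(-cr/(\log L)^2)$. Finally, \eqref{eq:mass} and \eqref{eq:nU} give
$m^k(y)\ge\exp(-O(r/(\log L)^3))$.
\end{proof}

\subsection{Concluding the proof}
Let $\cE$ be the set from Proposition~\ref{prop:two}. We claim that for $k\ge2$,
for $|D|\ge D_0(k,\varepsilon)$, and for $p$ and $\bt$ as in
Theorem~\ref{thm:mixing},
\[
\|\rho^\bt_{U_k}-1\|_\infty\le\exp(-L/(\log L)^{4k}).
\]
For $k=2$ this follows from Proposition~\ref{prop:two}. For $k\ge3$, the claim for
$k-1$ gives \eqref{eq:hyp} with $U=U_{k-1}$. The conditions on $r$ and $p$ hold for
large $|D|$, so Proposition~\ref{prop:step} with $U'=U_k$ gives the claim for $k$.
Passing from $U_k$ to the empty set proves Theorem~\ref{thm:mixing} for $k\ge2$.
The case $k=1$ follows by taking a marginal, since $\cE\ne A$. \qed

\section{Further refinements}\label{sec:refinements}

\subsection{Proof of Theorem \ref{thm:poisson}}
Put $\bp'=\{p_2,\dots,p_s\}$. We fix the place above $p_1$ arbitrarily, use it to
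define $x_{p_1}$, and let the other places vary. The plan is to show that most
fibres of $x_{p_1}$ have the same size and consist essentially of separated points.
The other primes then distribute these points independently.

Each $\Ss_p$ contains at most two curves with automorphisms other than $\pm1$. Call
a tuple \emph{plain} if it involves no such curve. As $\sum1/p_i\to0$, all but a
proportion $o(1)$ of the $z\in\Ss_{\bp'}$ are plain, and these have measure
$\nu(z)=(1+o(1))/|\Ss_{\bp'}|$. By the hypotheses,
\begin{equation}\label{eq:room}
h/p_1\asymp|\Ss_{\bp'}|\ge\exp\big(\tfrac12(\log L)^3\big).
\end{equation}

\subsubsection{The large prime}
Take $p=p_1$ and $W\subset\cL$ with $|W|=\lfloor(\log L)^{3/2}\rfloor$. Then
$p_1M_W\le h$ by \eqref{eq:room}. We apply Lemma~\ref{lem:variance} with
$U=\emptyset$, $T=A$ and $\epsilon_t=1$, and then Lemma~\ref{lem:linnik}(iii). For
every function $f$ on $\Ss_{p_1}$ with $|f|\le1$, this gives
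\[
\Big(\EE_af(x_{p_1}(a))-\int f\,d\nu_{p_1}\Big)^2\ll(2/3)^{|W|}L^C=o(1).
\]
So the law of $x_{p_1}(a)$ is within $o(1)$ of $\nu_{p_1}$, and hence of the uniform
measure, in total variation.

Let $\cE$ be given by Theorem~\ref{thm:mixing} with $\varepsilon/4$ in place of
$\varepsilon$. Remove from $A$ every $a$ such that $x_{p_1}(at)=x_{p_1}(a)$ for some
$t\in\cE\setminus\{1\}$. By Lemma~\ref{lem:linnik}(ii) this removes $o(h)$ points,
so it affects only $o(|\Ss_\bp|)$ fibres of $\red_\omega$. Let $A(z_1)$ be what
remains of $x_{p_1}^{-1}(z_1)$. No quotient of two distinct points of $A(z_1)$ lies
in $\cE$. For all but a proportion $o(1)$ of the $z_1\in\Ss_{p_1}$ we have
\begin{equation}\label{eq:goodfibre}
|A(z_1)|=(1+o(1))\frac h{|\Ss_{p_1}|}=(\mu+o(1))\,|\Ss_{\bp'}| .
\end{equation}

\subsubsection{The small primes}
Fix $z_1$ satisfying \eqref{eq:goodfibre}. For $z\in\Ss_{\bp'}$, let $N(z)$ be the
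number of $a\in A(z_1)$ with $x_p(at_p)=z_p$ for all $p\in\bp'$. Let $z\ne z'$ be
plain, and write $(x)_i=x(x-1)\cdots(x-i+1)$. No point is counted by both $N(z)$
and $N(z')$. So for fixed $i,j\ge0$, Theorem~\ref{thm:mixing} and the independence
of the $t_p$ give
\[
\EE\,(N(z))_i\,(N(z'))_j=(1+o(1))\,(|A(z_1)|)_{i+j}\,\nu(z)^i\nu(z')^j
=\mu^{i+j}+o(1).
\]
By the method of moments, $(N(z),N(z'))$ converges in law to a pair of independent
Poisson variables of mean $\mu$, uniformly in $z_1$, $z$ and $z'$. Hence the
proportion of $z\in\Ss_{\bp'}$ with $N(z)=n$ has mean $e^{-\mu}\mu^n/n!+o(1)$ and
variance $o(1)$. Averaging over $z_1$ and applying Markov's inequality completes
the proof. \qed

\subsection{Proof of Theorem \ref{thm:least}}
It suffices to treat one fixed $\varepsilon<1/2$. Fix $\bp$ and $z\in\Ss_\bp$, and
put $X=P^{2/3+\varepsilon}$. Let $\cD$ be the set of discriminants $D=-q$, with
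$q\equiv3\bmod4$ a prime in $[X/2,X]$, for which every $p\in\bp$ is inert. These
conditions prescribe the values at $q$ of $|\bp|+1$ independent quadratic
characters modulo $4P$. By \eqref{eq:pnt}, we have $|\cD|=X^{1-o(1)}$.

Let $F$ be the compositum of the fields $\Q(\sqrt D)$ for $D\in\cD$, and let $A_D$
be their class groups. These groups have odd order, and $[F:\Q]$ is a power of two.
So the homomorphism
\[
\Gal(\overline\Q/F)\longrightarrow\prod_{D\in\cD}A_D
\]
given by class field theory surjects onto each factor. Conjugation by
$\Gal(\overline\Q/\Q)$ acts on $A_D$ through the quadratic character of
$\Q(\sqrt D)$, and these characters are distinct. The image has odd order and is
stable under this action, so it is the direct sum of its eigenspaces. It is
therefore the whole product. Consequently, once we condition on the restrictions of
the embeddings to $F$, the shifts $t_p\in A_D$ in \eqref{eq:shifts} are uniform and
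independent as $p\in\bp$ and $D\in\cD$ vary.

For $D\in\cD$, let $N$ be the number of lifts of $z$ in $\CM_D$. We apply
Theorem~\ref{thm:mixing} with $k\le2$ and with $\varepsilon/4$ in place of
$\varepsilon$. It gives
\[
\EE N=(1+o(1))h\nu(z),\qquad \EE N^2\le|\cE|\,\EE N+2(\EE N)^2 .
\]
Hence
\[
\PP(N>0)\ge\frac{(\EE N)^2}{\EE N^2}\ge X^{1/2-\varepsilon/4-o(1)}P^{-1}.
\]
For large $P$, the sum of these probabilities over $D\in\cD$ is at least
$P^\varepsilon$. By independence, the probability that $z$ has no lift with
$|D|\le X$ is at most $\exp(-P^\varepsilon)$. The set $\bp$ is determined by $P$,
and there are at most $P$ tuples $z$. As $\sum_PP\exp(-P^\varepsilon)$ converges,
the Borel--Cantelli lemma completes the proof. \qed

\end{document}
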